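\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\setenumerate{label={\normalfont\bfseries(\alph*)}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sfs}{\mathsf{s}}

\begin{document}
\title{Real Metaplectic Whittaker Functions and the Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a non-oscillatory integral formula for the Whittaker functions of every $K$-type, on every finite cover of every split real semisimple group. The integral is taken over the totally positive part of a noncompact real form of $K$.

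On the metaplectic double cover, at the lowest $K$-type of a pseudospherical principal series, the integrand is the partition function of a finite Ising model. The Whittaker function is an explicit product of gamma factors times an average of this partition function over the couplings. The boundary spins select the vector and the Whittaker functional. The formula holds in all Cartan types, converges on the unitary axis, and shows that these Whittaker functions are strictly positive for real parameters in an explicit cone. The model satisfies a star--triangle relation, and the scattering matrix is the critical Ising $R$-matrix. We thereby obtain eigenfunctions of the metaplectic Toda lattice and the explicit exit law of an associated diffusion. This answers a question of Gray on the archimedean analogue of metaplectic ice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

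Whittaker functions on metaplectic covers of $p$-adic groups can often be written as partition functions of solvable lattice models. In type A the model, called metaplectic ice, was introduced in~\cite{BBCFG} and shown to be solvable in~\cite{BBB}. Its boundary conditions select a Whittaker functional, and its $R$-matrix reproduces the scattering matrix of Kazhdan and Patterson~\cite{KP}. Gray~\cite{Gray} constructed a solvable model in type C; see~\cite{Buciumas} for recent developments. This paper is about the real place.

We first recall what is known over $\R$. Kazhdan and Kostant observed that spherical Whittaker functions are eigenfunctions of the quantum Toda lattice~\cite{Kostant}. The Jacquet integral that defines them oscillates. Givental~\cite{Givental} found a formula in type A with a positive integrand. It was extended to the other types by Gerasimov, Lebedev, and Oblezin~\cite{GLO}, Rietsch~\cite{Rietsch}, and Chhaibi~\cite{Chhaibi}. These formulas are the archimedean counterparts of sums over Gelfand--Tsetlin patterns, and they solve a scalar equation.

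A genuine representation of a covering group has no spherical vector. Its Whittaker functions solve a matrix Toda equation, whose coefficients in general do not commute; such spin Toda systems are studied in~\cite{Li}. Explicit formulas at nontrivial $K$-types have been found group by group, mostly at minimal $K$-types of linear groups; see, for example,~\cite{IO,HIM}. One-dimensional $K$-types on covers of $\Sp(2r,\R)$ lead to the scalar Toda chain of type BC, solved by Belousov, Derkachov, and Khoroshkin~\cite{BDK}. We know of no earlier formula of Givental's kind for the double cover of $\SL(r+1,\R)$ in general rank. There are thus three questions, of which the last two are raised at the end of~\cite{Gray}:
\begin{enumerate}[label=\textbf{\arabic*.}]
\item Is there a non-oscillatory formula for the Whittaker functions of an arbitrary $K$-type?
\item What are the Whittaker functions, and the Toda lattice, of the double cover of a real group?
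\item Why should a discrete statistical-mechanical model be related to a Toda lattice?
\end{enumerate}

Our main result, Theorem~\ref{T:main}, answers Question 1 for all finite covers of split semisimple groups. A $K$-type determines Hermitian matrices $B_i$, one for each simple root $\alpha_i$. For any reduced word $(i_1,\dots,i_N)$ of the long element $w_0$, the matrix-valued Jacquet integral is
\[
\cW_\mu(a)=P(\mu)\,a^{\rho-w_0\mu}\int_{\R_{>0}^N}
e^{t_1B_{i_1}}\cdots e^{t_NB_{i_N}}\,
\exp\Bigl(-\sum_i a^{\alpha_i}\coth\varepsilon_i(t)\Bigr)
\prod_{j=1}^N\frac{dt_j}{(\sinh t_j)^{\langle\mu,\beta_j^\vee\rangle+1}}.
\]
Here $P(\mu)$ is an explicit product of gamma factors, and the $\beta_j$ are the positive roots. The number $\varepsilon_i(t)$ is the last coupling after the word has been changed to end in $i$. The integral converges in an explicit tube that depends on the $K$-type, and it determines $\cW_\mu$ elsewhere by analytic continuation.

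On the metaplectic double cover, the smallest genuine $K$-types are modules for a Clifford algebra. The product of exponentials is then an Ising transfer matrix. Theorems~\ref{T:toda}, \ref{T:ising}, and~\ref{T:functional} answer Question 2, and they give real analogues of the main properties of metaplectic ice.

Theorem~\ref{T:exit} gives an answer to Question 3 at the real place. The metaplectic Toda lattice is a Toda lattice coupled to a quantum Ising system. In imaginary time the latter becomes a classical Ising model on an infinite strip. This collapses to a model with at most $N$ bonds, and the weight in the formula above is the law of the resulting couplings. We do not address the nonarchimedean conjectures of~\cite{Gray}.

Several ingredients come from earlier work. We rely on Lusztig's theory of total positivity~\cite{Lusztig}; see~\cite{LusztigSym,Bao} for its extension to symmetric spaces. In type A, the link between the star--triangle relation and orthogonal matrices appears in Korepanov~\cite{Korepanov}, and the link with total positivity in Galashin and Pylyavskyy~\cite{GP}. Baudoin and O'Connell~\cite{BO} characterized spherical Whittaker functions as bounded solutions with a prescribed limit, and we use a matrix version of their idea. The gamma integral in Lemma~\ref{L:gamma} is known from the spherical case~\cite{Chhaibi}.

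The paper is arranged as follows. Section~\ref{S:Z} defines the model, and Section~\ref{S:YBE} proves the star--triangle relation in every type. Section~\ref{S:toda} shows that the partition function solves the matrix Toda equation, and computes the exit law. Section~\ref{S:prelim} recalls the facts we need on Jacquet integrals. Section~\ref{S:whit} proves the main theorems and extends the formula to small $K$-types of non-split groups. Section~\ref{S:fe} derives the functional equations, and Section~\ref{S:further} lists some open problems. Two lemmas are proved in the appendix.

\section{The Partition Function $Z$}
\label{S:Z}

Let $\mathfrak g$ be a split real semisimple Lie algebra with Chevalley generators $e_i,f_i,\alpha_i^\vee$ ($i\in I$). Let $\Phi^+$ be the set of positive roots, $N=|\Phi^+|$, and $\rho$ half the sum of the positive roots. Let $W$ be the Weyl group, with simple reflections $s_i$ and long element $w_0$.

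Let $G$ be the group of real points of the simply connected split group with Lie algebra $\mathfrak g$. It has the usual subgroups $A=\exp\mathfrak a$, $U$, and $U^-$. Write
\[
x_i(p)=\exp(pe_i),\qquad x_{-i}(p)=\exp(pf_i),\qquad b_i=e_i+f_i .
\]
For $a\in A$ we always put $y_i=a^{\alpha_i}$. Extend the generators to a Chevalley basis $e_\alpha,f_\alpha$ such that the $e_\alpha-f_\alpha$ span the maximal compact subalgebra $\mathfrak k$.

By a \textbf{$K$-type} we mean a finite-dimensional unitary representation $(\tau,V)$, possibly reducible, of the maximal compact subgroup $\widetilde K$ of a connected finite cover $\widetilde G$ of $G$. Define Hermitian operators
\[
B_\alpha=-\ii\,d\tau(e_\alpha-f_\alpha),\qquad B_i=B_{\alpha_i}.
\]
If $\alpha$ is $W$-conjugate to $\alpha_i$, then $B_\alpha$ is unitarily conjugate to $\pm B_i$.

By Berman's presentation of $\mathfrak k$~\cite{Berman}, Hermitian operators $B_i$ come from a representation of $\mathfrak k$ exactly when
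\begin{equation}
\label{E:berman}
\prod_{l=0}^{m}\bigl(\ad B_i-(m-2l)\bigr)B_j=0\qquad(i\ne j,\ m=-\langle\alpha_j,\alpha_i^\vee\rangle).
\end{equation}
The group $\pi_1(G)$ is generated by the loops $\exp\theta(e_i-f_i)$, $0\le\theta\le2\pi$, with one long $\alpha_i$ in each simple factor. So the representation is a $K$-type exactly when the $B_i$ have rational eigenvalues.

Let $\bi=(i_1,\dots,i_N)$ be a reduced word for $w_0$, and put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. For \textbf{couplings} $t\in\R_{>0}^N$ and $\mu\in\mathfrak a_{\mathbb C}^*$, set
\begin{gather*}
k_\bi(t)=\exp(t_1b_{i_1})\cdots\exp(t_Nb_{i_N})\in G,\qquad
T_\bi(t)=e^{t_1B_{i_1}}\cdots e^{t_NB_{i_N}}\in\End V,\\
dm_\mu(t)=\prod_{j=1}^N(\sinh t_j)^{-\langle\mu,\beta_j^\vee\rangle-1}\,dt_j .
\end{gather*}
We call $T_\bi(t)$ the \textbf{transfer matrix}.

We will show in Section~\ref{S:YBE} that for any other reduced word $\bi'$ there is a unique $t'\in\R_{>0}^N$ with $k_\bi(t)=k_{\bi'}(t')$. Choose $\bi'$ ending in $i$, and put $\varepsilon_i(t)=t'_N$. The \textbf{partition function} is
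\begin{equation}
\label{E:Z}
Z_\mu(a)=a^{-w_0\mu}\int_{\R_{>0}^N}T_\bi(t)\,e^{-\Xi}\,dm_\mu(t),
\qquad
\Xi=\Xi(a,t)=\sum_{i\in I}y_i\coth\varepsilon_i(t).
\end{equation}
It will not depend on any of the choices.

We now describe the metaplectic case. Suppose $\mathfrak g$ is simple. Call a root \textbf{metaplectic} if it is long or if $\mathfrak g$ has type $G_2$; in simply laced types all roots count as long. Let $I_{\mathrm m}\subset I$ index the metaplectic simple roots.

A \textbf{spin module} is a finite-dimensional Hilbert space with Hermitian involutions $\gamma_i$ ($i\in I_{\mathrm m}$). These must anticommute for nodes joined in the Dynkin diagram and commute otherwise. Put $B_i=\gamma_i/2$ for $i\in I_{\mathrm m}$, and $B_i=0$ for the other $i$.

Then~\eqref{E:berman} holds. Indeed, if $i,j\in I_{\mathrm m}$ are joined, then $m$ is odd and $(\ad B_i)^2B_j=B_j$. In every other case with $B_j\neq 0$, the integer $m$ is even and $[B_i,B_j]=0$. The generating loop acts by $-1$, so we have a genuine $K$-type of the double cover.

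The irreducible spin modules are the lowest $K$-types of the pseudospherical principal series of~\cite{ABPTV}, which are the real analogues of the genuine unramified principal series. Examples are the spin and half-spin representations for $\SL(r+1,\R)$, and $\det^{\pm1/2}$ for $\Sp(2r,\R)$.

Write $I=I_0\sqcup I_1$ so that joined nodes lie in different parts and any node of valence three lies in $I_0$. Fix signs $\eta_j$ for $j\in I_1\cap I_{\mathrm m}$. Let $V_\eta$ have as orthonormal basis the \textbf{spin configurations} $\sfs\in\{\pm1\}^{I_0\cap I_{\mathrm m}}$. Define the involutions as follows:
\begin{itemize}
\item For $i\in I_0\cap I_{\mathrm m}$, the operator $\gamma_i$ flips the spin $\sfs_i$.
\item For $j\in I_1\cap I_{\mathrm m}$, the operator $\gamma_j$ multiplies by $E_j(\sfs)=\eta_j\prod\sfs_i$. The product is over the at most two nodes $i\in I_{\mathrm m}$ joined to $j$.
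\end{itemize}
This is a spin module. Every irreducible spin module is a quotient, hence a summand, of some $V_\eta$. To see this, take a common eigenvector $v$ of the $\gamma_j$ with $j\in I_1\cap I_{\mathrm m}$, let $\eta_j$ be the eigenvalues, and send $\sfs$ to $\bigl(\prod_{\sfs_i=-1}\gamma_i\bigr)v$.

A \textbf{state} with boundary conditions $(\sfs,\sfs')$ is a sequence of spin configurations $\sfs=\sfs^0,\sfs^1,\dots,\sfs^N=\sfs'$. Its weight is the product over $j$ of the weights in Table~\ref{Tab}. The sum $Z^{\mathrm{Ising}}(t;\sfs,\sfs')$ of the weights of all states is the $(\sfs,\sfs')$ entry of $T_\bi(t)$.

This sum is the partition function of an Ising model with fixed boundary spins. In type A, for the word that lists $I_0$ and $I_1$ alternately, the lattice is a rectangle. The sum is strictly positive, since every letter occurs in $\bi$.

\begin{table}[h]
\caption{Boltzmann weights of step $j$. Steps not listed have weight $0$.}
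\label{Tab}
\begin{tabular}{lll}
\toprule
Letter & Step & Weight\\
\midrule
$i_j\in I_0\cap I_{\mathrm m}$ & $\sfs^j=\sfs^{j-1}$ & $\cosh(t_j/2)$\\
$i_j\in I_0\cap I_{\mathrm m}$ & only the spin at $i_j$ flips & $\sinh(t_j/2)$\\
$i_j\in I_1\cap I_{\mathrm m}$ & $\sfs^j=\sfs^{j-1}$ & $\exp\bigl(t_jE_{i_j}(\sfs^j)/2\bigr)$\\
$i_j\notin I_{\mathrm m}$ & $\sfs^j=\sfs^{j-1}$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

\section{The Yang--Baxter Equation}
\label{S:YBE}

Let $\bar s_i$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the $i$th copy of $\SL(2)$, and let $\bar w$ be the corresponding representative of $w\in W$. For $g\in UA\bar w_0U$, write
\[
g=u'\,d(g)\,\bar w_0\,u(g),\qquad u',u(g)\in U,\quad d(g)\in A .
\]
Let $\chi_i\colon U\to\R$ be the homomorphism with $\chi_i(x_l(p))=\delta_{il}p$. Put $\chi_i(g)=\chi_i(u(g))$ and $\chi=\sum_i\chi_i$. Let $du$ be the Haar measure on $U$ given by Lebesgue measure in the root coordinates of the Chevalley basis.

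For $\sigma>0$ and $z\in\R$, let $g_i(\sigma,z)=x_i(z)\,\bar s_i\,\sigma^{\alpha_i^\vee}x_i(z)$. A computation in $\SL(2)$ gives
\begin{equation}
\label{E:sl2}
\exp(tb_i)=g_i(\sinh t,\coth t),\qquad x_{-i}(\sigma)=g_i(\sigma,1/\sigma).
\end{equation}

\begin{lemma}
\label{L:bruhat}
Let $g=g_{i_1}(\sigma_1,z_1)\cdots g_{i_N}(\sigma_N,z_N)$. Then $g\in UA\bar w_0U$, and the following hold.
\begin{enumerate}
\item $d(g)^\mu=\prod_j\sigma_j^{-\langle\mu,\beta_j^\vee\rangle}$.
\item $\chi_{i_N}(g)=z_N$.
\item Suppose each $\sigma_j$ is a smooth function of $z_j$ on an open interval. Then $z\mapsto u(g)$ is a diffeomorphism onto an open subset of $U$, and $du=d(g)^\rho\prod_j\sigma_j\,|dz_j|$.
\item Put $i=i_1$ and $\alpha_{i^*}=-w_0\alpha_i$. Then $d(g)=\sigma_1^{-\alpha_i^\vee}s_i(d')$, where $d'\in A$ and all the numbers $\chi_l(g)-\delta_{l,i^*}(d')^{-\alpha_i}z_1$ are independent of $(\sigma_1,z_1)$.
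\end{enumerate}
\end{lemma}

\begin{proof}
For $j\geq 1$ let $w_j=s_{i_j}\cdots s_{i_N}$. By descending induction we write the product of the factors $j,\dots,N$ as $u'_jd_j\bar w_ju_j$, starting from the empty product.

Let $i=i_j$. The subgroup $\ker\chi_i$ is normalized by $\bar s_i$ and by $A$. So we may move all of $x_i(z_j)u'_{j+1}$ to the left, except for the factor $x_i(z_j+\chi_i(u'_{j+1}))$. Moving that factor to the right gives
\[
d_j=\sigma_j^{-\alpha_i^\vee}s_i(d_{j+1}),\qquad
u_j=\bar w_{j+1}^{-1}x_i(\zeta_j)\bar w_{j+1}\,u_{j+1},\qquad
\zeta_j=d_{j+1}^{-\alpha_i}\bigl(z_j+\chi_i(u'_{j+1})\bigr).
\]
The first formula proves \textbf{(a)}.

The roots $w_{j+1}^{-1}\alpha_{i_j}$ run through $\Phi^+$, so the $\zeta_j$ are root coordinates of $u(g)$ up to sign. The sign is $+$ when the root is simple, because $\bar w^{-1}x_i(p)\bar w=x_l(p)$ whenever $w^{-1}\alpha_i=\alpha_l$. The root is $\alpha_{i_N}$ for $j=N$ and $\alpha_{i_1^*}$ for $j=1$. This proves \textbf{(b)}, and \textbf{(d)} with $d'=d_2$.

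In \textbf{(c)}, the coordinate $\zeta_j$ depends only on $z_j,\dots,z_N$. It is affine in $z_j$ with slope $d_{j+1}^{-\alpha_{i_j}}=\sigma_jd_j^\rho/d_{j+1}^\rho$. The map is therefore injective, and its Jacobian is the product of these slopes.
\end{proof}

Let $\omega$ be the automorphism of $G$ that exchanges $x_i(p)$ with $x_{-i}(p)$ and inverts $A$. Let $U_{>0}$ be the set of products $x_{i_1}(p_1)\cdots x_{i_N}(p_N)$ with all $p_j>0$. It is independent of $\bi$, and the $p_j$ are determined by the product. Put $U^-_{>0}=\omega(U_{>0})$. We use two results on total positivity.
\begin{itemize}
\item[(P1)] Let $(i_1,\dots,i_l)$ be a reduced word for $w\in W$. The map
\[
(p,q,a)\longmapsto x_{i_1}(p_1)x_{-i_1}(q_1)\cdots x_{i_l}(p_l)x_{-i_l}(q_l)\,a
\]
is injective on $\R_{>0}^{2l}\times A$. Its image $G^w_{>0}$ depends only on $w$, and $G^{w_0}_{>0}=U_{>0}AU^-_{>0}$. See \cite[\S2]{Lusztig} and \cite[Theorem 1.3]{FZ}.
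\item[(P2)] If $g\in U^-_{>0}$, then $u(g)\in U_{>0}$. This is \cite[Theorem 8.7]{Lusztig}, written for right cosets.
\end{itemize}

\begin{lemma}
\label{L:module}
There is a finite-dimensional $G$-module with a basis in which every $e_i$ and $f_i$ is a nonzero matrix with nonnegative entries. It has a basis vector $v$, of regular dominant weight $\lambda$, and a coordinate functional $\ell$ such that
\begin{equation}
\label{E:ratio}
\ell(gv)=C\,d(g)^{w_0\lambda},\qquad
\ell(gf_iv)=\langle\lambda,\alpha_i^\vee\rangle\,\chi_i(g)\,\ell(gv)
\end{equation}
for all $g\in UA\bar w_0U$, with a constant $C\ne0$.
\end{lemma}

\begin{proof}
If $\mathfrak g$ is simply laced, take the module of highest weight $\rho$ with its canonical basis~\cite[\S3]{Lusztig}. Otherwise, realize $\mathfrak g$ by folding a simply laced algebra and restrict the module just described. Each $e_i$ and $f_i$ is then a sum of Chevalley generators.

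In both cases the highest and lowest weight spaces are lines. Let $v$ be the highest basis vector and $\ell$ the coordinate of the lowest one. Then $\ell$ is $U$-invariant, and $\ell\circ\bar w_0$ is a nonzero multiple of the coordinate of $v$. Now use $uf_iv=f_iv+\langle\lambda,\alpha_i^\vee\rangle\chi_i(u)v$ for $u\in U$.
\end{proof}

\begin{theorem}[Star--triangle relation]
\label{T:YBE}
Let $\bi$ and $\bi'$ be reduced words for $w_0$. For each $t\in\R_{>0}^N$ there is a unique $t'\in\R_{>0}^N$ with $k_\bi(t)=k_{\bi'}(t')$. The map $t\mapsto t'$ is a diffeomorphism that identifies the two measures $dm_\mu$. For every $K$-type,
\[
T_\bi(t)=T_{\bi'}(t').
\]
Moreover, $\coth\varepsilon_i(t)=\chi_i(k_\bi(t))$.
\end{theorem}

\begin{proof}
We claim that for any reduced word of any $w\in W$, the products $\prod_j\exp(t_jb_{i_j})$ with $t_j>0$ parametrize the fixed points of $\omega$ in $G^w_{>0}$ bijectively. For $w=1$ the only fixed point is $1$. For the inductive step we use the identities
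\begin{align*}
x_{-i}(p)x_i(q)&=x_i\Bigl(\frac q{1+pq}\Bigr)\,x_{-i}\bigl(p(1+pq)\bigr)\,(1+pq)^{-\alpha_i^\vee},\\
\exp(tb_i)&=x_i(\tanh t)\,x_{-i}(\sinh t\cosh t)\,(\cosh t)^{-\alpha_i^\vee}.
\end{align*}
Each $G^w_{>0}$ is stable under multiplication by $A$. By the first identity it is also stable under $\omega$.

Let $i=i_1$. By (P1), an element $g\in G^w_{>0}$ is uniquely $x_i(p)x_{-i}(q)g'$ with $p,q>0$ and $g'\in G^{s_iw}_{>0}$. If $\omega(g)=g$, the first identity forces $p=q/(1+pq)$. Thus $p=\tanh t$ and $q=\sinh t\cosh t$ for a unique $t>0$. By the second identity, $g=\exp(tb_i)g''$ with $g''\in G^{s_iw}_{>0}$, and $g''$ is fixed by $\omega$. Conversely, every such product is a fixed point in $G^w_{>0}$. This proves the claim, and with it the existence and uniqueness of $t'$.

Let $k=k_\bi(t)$. By~\eqref{E:sl2} and Lemma~\ref{L:bruhat}, both $t$ and $t'$ are smooth coordinates for $u(k)$, and $dm_\mu=d(k)^{\mu-\rho}du$ in either system. The formula for $\varepsilon_i$ is Lemma~\ref{L:bruhat}\textbf{(b)}.

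It remains to compare the transfer matrices. The automorphism $e_i\mapsto-\ii\,e_i$, $f_i\mapsto\ii\,f_i$ of $\mathfrak g_{\mathbb C}$ sends $b_i$ to $-\ii(e_i-f_i)$. Hence $b_i\mapsto B_i$ defines a representation of the Lie algebra generated by the $b_i$, and so of the corresponding simply connected group $\widehat K$.

Form the two products of exponentials in $\widehat K$. Their ratio is continuous in $t$ and lies in the discrete kernel of $\widehat K\to G$, so it is constant. In the module of Lemma~\ref{L:module} we have $k_{\bi'}(t')\ge1+\sum_jt'_jb_{i'_j}$ entry by entry. Therefore $t'\to0$ as $t\to0$, and the constant is $1$.
\end{proof}

For example, take type $A_2$ with $\bi=(1,2,1)$ and $\bi'=(2,1,2)$. Comparing $3\times3$ matrices gives
\begin{align*}
\cosh t_2'&=\cosh t_1\cosh t_3+\sinh t_1\cosh t_2\sinh t_3,\\
\coth t_3'&=\frac{\cosh t_2\cosh t_3+\coth t_1\sinh t_3}{\sinh t_2},
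\end{align*}
and the same formula for $\coth t'_1$ with $t_1$ and $t_3$ exchanged. On a spin module this is Onsager's star--triangle transformation~\cite[Chapter 6]{Baxter}.

This example makes $\Xi$ explicit in type $A_r$. Take the word $(1)(2,1)\cdots(r,\dots,1)$, and let $t_{l,i}$ be the coupling of the letter $i$ in block $l$. Rewrite the first $l-1$ blocks to end in $i$, and move that letter through block $l$ by one braid move. We find $\coth\varepsilon_i=q_{r,i}$, where
\[
q_{l,1}=\coth t_{l,1},\qquad
q_{l,i+1}=\frac{\cosh t_{l,i}\cosh t_{l,i+1}+q_{l-1,i}\sinh t_{l,i}}{\sinh t_{l,i+1}} .
\]
Like the charge in metaplectic ice, $q_{l,i}$ is a global statistic that propagates by a local rule.

\section{Connections to the Toda Lattice}
\label{S:toda}

Fix a $W$-invariant inner product on $\mathfrak a^*$, and put $c_i=(\alpha_i,\alpha_i)$. Let $\Delta$ be the Laplacian on $A\cong\mathfrak a$. For real $\mu$, let $\partial_\mu$ be the derivative in the direction dual to $\mu$. The \textbf{Toda Hamiltonian} of $\tau$ acts on functions $Z\colon A\to\End V$ by
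\[
\cH Z=\Delta Z-Z\sum_{i\in I}c_i\,(y_i^2-y_iB_i).
\]
On $V_\eta$, the operator $\sum c_iy_iB_i$ is the Hamiltonian of an Ising system in a transverse field, with couplings that depend on the Toda coordinates. We call this case the \textbf{metaplectic Toda lattice}.

We say that a statement holds for \textbf{large} $\mu$ if it holds whenever all $\re\langle\mu,\alpha_i^\vee\rangle$ exceed some constant. Put
\[
\Gamma_\Phi(\mu)=\prod_{\alpha\in\Phi^+}\Gamma(\langle\mu,\alpha^\vee\rangle),\qquad
g(\sigma)=x_{-i_1}(\sigma_1)\cdots x_{-i_N}(\sigma_N),\qquad
d^\times\sigma=\prod_j\frac{d\sigma_j}{\sigma_j}.
\]

\begin{lemma}
\label{L:gamma}
Let $M\ge0$ and $c>0$. For large $\mu$, the integral
\[
\int_{\R_{>0}^N}\Bigl(1+\sum_j\sigma_j\Bigr)^Me^{-c\chi(g(\sigma))}\,d(g(\sigma))^\mu\,d^\times\sigma
\]
converges absolutely. If $M=0$, it suffices that $\re\mu$ be strictly dominant, and for $c=1$ the value is $\Gamma_\Phi(\mu)$.
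\end{lemma}

\noindent The proof is in Appendix~\ref{A}.

\begin{theorem}
\label{T:toda}
For large $\mu$, the integral~\eqref{E:Z} converges absolutely, and the following hold.
\begin{enumerate}
\item $a^\mu Z_\mu(a)$ is bounded on $A$, and it tends to $\Gamma_\Phi(\mu)\cdot1_V$ as all $y_i\to0$.
\item $\cH Z_\mu=(\mu,\mu)Z_\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $k=k_\bi(t)$ and $T=T_\bi(t)$.

\textbf{(a)} Substitute $\sinh t_j=y_{i_j}\sigma_j$. Since $\sum_j\langle\mu,\beta_j^\vee\rangle\alpha_{i_j}=\mu-w_0\mu$, we get
\begin{equation}
\label{E:scaled}
a^\mu Z_\mu(a)=\int_{\R_{>0}^N}T\,e^{-\Xi}\,d(g(\sigma))^\mu\,\frac{d^\times\sigma}{\prod_j\cosh t_j}.
\end{equation}
We have $\Xi=\chi(aka^{-1})$, and by~\eqref{E:sl2},
\[
aka^{-1}=\prod_jx_{i_j}(p_j)\,x_{-i_j}(\sigma_j)\,x_{i_j}(p_j),\qquad p_j=y_{i_j}\tanh(t_j/2).
\]
Apply~\eqref{E:ratio} to this product $g$, regarded as a function of $p\in\R_{\geq0}^N$. The number $\ell(gv)$ is positive, and it is independent of $p$ by Lemma~\ref{L:bruhat}\textbf{(a)}. The number $\ell(gf_iv)$ is a polynomial in $p$ with nonnegative coefficients. Hence $\Xi\ge\chi(g(\sigma))$. Also $\Xi\ge\sum_iy_i$, since $\coth\varepsilon_i>1$.

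Next, $e^{t_j}\le1+2y_{i_j}\sigma_j$. So $\|T\|$ is bounded by a polynomial in $y$ times a power of $1+\sum\sigma_j$, and the factor $e^{-\Xi/2}$ absorbs the polynomial in $y$. The integrand of~\eqref{E:scaled} is therefore dominated, uniformly in $a$, by a multiple of the absolute value of the integrand in Lemma~\ref{L:gamma} with $c=1/2$.

For fixed $\sigma$, as all $y_i\to0$ we have $t\to0$ and $p\to0$. Thus $T\to1$ and $\Xi\to\chi(g(\sigma))$. Dominated convergence proves \textbf{(a)}.

\textbf{(b)} Write $\chi_i=\chi_i(k)$. By (P1) and (P2), we have $u(k)\in U_{>0}$, and the sum of its parameters is $\chi(k)$. So every polynomial function of $u(k)$ is bounded by a polynomial in $\chi(k)$. Since~\eqref{E:Z} converges absolutely for every $a$, it still does so, locally uniformly in $a$, after such a function is inserted. This justifies the differentiations and integrations below.

Let $R_i$ be the derivative along $k\mapsto k\exp(\epsilon b_i)$. The Bruhat decomposition shows that $R_i\chi_j$ is the coefficient of $e_j$ in $\Ad(u(k))b_i$. Write
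\[
\log u(k)=\sum_j\chi_je_j+\tfrac12\sum_{i,j}\zeta_{ij}[e_i,e_j]+\cdots,\qquad\zeta_{ij}=-\zeta_{ji}.
\]
Expanding $\Ad(u(k))(e_i+f_i)$ to second order gives
\[
R_i\chi_j=\delta_{ij}+\langle\alpha_j,\alpha_i^\vee\rangle\bigl(\zeta_{ij}-\tfrac12\chi_i\chi_j\bigr).
\]
The matrix $c_i\langle\alpha_j,\alpha_i^\vee\rangle=2(\alpha_i,\alpha_j)$ is symmetric, so
\begin{equation}
\label{E:key}
\sum_{i,j}c_iy_iy_jR_i\chi_j=\sum_ic_iy_i^2-Q,\qquad Q=\sum_{i,j}(\alpha_i,\alpha_j)y_iy_j\chi_i\chi_j .
\end{equation}

Put $\nu=-w_0\mu$ and $\nu_i=\langle\nu,\alpha_i^\vee\rangle$. Write $[F]$ for the right side of~\eqref{E:Z} with a scalar function $F$ inserted in the integral. Differentiating $a^\nu e^{-\Xi}$ gives
\begin{equation}
\label{E:laplace}
\Delta Z_\mu=\Bigl[(\mu,\mu)-\sum_ic_i(\nu_i+1)y_i\chi_i+Q\Bigr].
\end{equation}

By Theorem~\ref{T:YBE}, we may compute $Z_\mu B_i$ using a word that ends in $i$. Then $R_i=\partial/\partial t_N$, $TB_i=R_iT$, and $\chi_i=\coth t_N$. The density of $dm_\mu$ depends on $t_N$ through $(\sinh t_N)^{-\nu_i-1}$.

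Integrate by parts in $t_N$. The boundary term at $0$ vanishes because $e^{-\Xi}\le e^{-y_i\coth t_N}$. The one at $\infty$ vanishes because $\re\nu_i+1>\|B_i\|$. We obtain
\begin{equation}
\label{E:parts}
Z_\mu B_i=\Bigl[(\nu_i+1)\chi_i+\sum_jy_jR_i\chi_j\Bigr].
\end{equation}
Multiply~\eqref{E:parts} by $c_iy_i$, sum over $i$, and add~\eqref{E:laplace}. By~\eqref{E:key}, the result is $\bigl((\mu,\mu)+\sum_ic_iy_i^2\bigr)Z_\mu$.
\end{proof}

The same computation identifies the weight on the couplings as an exit law. Let $\mu$ be real and strictly dominant. Let $a_s$ ($s\geq 0$) be the diffusion on $A$ with generator $\Delta-2\partial_\mu$, started at $a$, and put $y_i(s)=a_s^{\alpha_i}$. Define $\kappa_s\in G$ by
\[
\frac{d\kappa_s}{ds}=\Bigl(\sum_ic_iy_i(s)b_i\Bigr)\kappa_s,\qquad\kappa_0=1 .
\]
Almost surely the $y_i(s)$ decay exponentially, so $\kappa_s$ has a limit $\kappa_\infty$.

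\begin{theorem}
\label{T:exit}
For every bounded measurable function $F$ on $G$,
\[
\mathbb E\Bigl[F(\kappa_\infty)\exp\Bigl(-\int_0^\infty\sum_ic_iy_i(s)^2\,ds\Bigr)\Bigr]
=\frac{a^{\mu-w_0\mu}}{\Gamma_\Phi(\mu)}\int_{\R_{>0}^N}F(k_\bi(t))\,e^{-\Xi}\,dm_\mu(t).
\]
\end{theorem}

\begin{proof}
Both sides are finite measures applied to $F$, so we may take $F\in C_c^\infty(G)$. Put
\[
\phi(a,g)=a^{\mu-w_0\mu}\int F(k_\bi(t)g)\,e^{-\Xi}\,dm_\mu(t).
\]
Repeat the proof of Theorem~\ref{T:toda} with $F(kg)$ in place of $T$. This function is bounded, and so are its derivatives $R_iF(kg)$ for $g$ in a compact set. Hence strict dominance of $\mu$ suffices.

We have $R_iF(kg)=L_iF(kg)$, where $L_i$ is the derivative along $g\mapsto\exp(\epsilon b_i)g$. It follows that $\phi$ is bounded and that
\[
\Bigl(\Delta-2\partial_\mu+\sum_ic_iy_iL_i\Bigr)\phi=\sum_ic_iy_i^2\,\phi .
\]
By It\^o's formula, $\phi(a_s,\kappa_s)\exp\bigl(-\int_0^s\sum c_iy_i^2\bigr)$ is a bounded martingale. Dominated convergence in~\eqref{E:scaled} gives $\phi(a_s,\kappa_s)\to\Gamma_\Phi(\mu)F(\kappa_\infty)$. Now compare the expectations at $s=0$ and $s=\infty$.
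\end{proof}

In rank one the theorem concerns the pair $\bigl(\int y,\int y^2\bigr)$, which has been studied in~\cite{AMS}. Chhaibi~\cite{Chhaibi2} computed an analogous exit law on $U_{>0}$.

\section{Representation-Theoretic Preliminaries}
\label{S:prelim}

Everything in this section is standard. We take the inner product given by the Killing form. The groups $U$, $U^-$, and $A$ lift uniquely to $\widetilde G$.

Let $\psi(u)=\exp(\ii\,\chi(u))$ for $u\in U$. Define $f_\mu\colon\widetilde G\to\End V$ by $f_\mu(u^-ak)=a^{-\mu-\rho}\tau(k)$ for $u^-\in U^-$, $a\in A$, and $k\in\widetilde K$. The \textbf{Jacquet integral} is
\[
\cW_\mu(g)=\int_Uf_\mu(ug)\,\psi(u)^{-1}\,du .
\]
It satisfies $\cW_\mu(uak)=\psi(u)\cW_\mu(a)\tau(k)$.

The integral converges absolutely when $\re\mu$ is strictly dominant, and it extends to an entire function of $\mu$. The continued integrals give all the continuous Whittaker functionals on the principal series~\cite[Theorem 15.4.1]{Wallach}. By Casselman's subrepresentation theorem, every $\widetilde K$-finite Whittaker function attached to a continuous functional on an irreducible representation is therefore a linear combination of entries of some $\cW_\mu$.

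Suppose $\re\mu$ is strictly dominant. The Casimir element is
\[
\Omega=\Omega_{\mathfrak a}-2H_\rho+\sum_{\alpha\in\Phi^+}(\alpha,\alpha)\,e_\alpha f_\alpha,
\]
where $\Omega_{\mathfrak a}$ is the Casimir element of $\mathfrak a$ and $H_\rho\in\mathfrak a$ is dual to $\rho$. It acts on $f_\mu$, and hence on $\cW_\mu$, by $(\mu,\mu)-(\rho,\rho)$.

At a point $a\in A$, only the simple roots contribute to the sum. Writing $f_i=e_i-(e_i-f_i)$ gives $(e_if_i\cW_\mu)(a)=-\cW_\mu(a)(y_i^2-y_iB_i)$. Therefore
\begin{equation}
\label{E:casimir}
\cH\bigl(a^{-\rho}\cW_\mu\bigr)=(\mu,\mu)\,a^{-\rho}\cW_\mu .
\end{equation}

A change of variables gives
\begin{equation}
\label{E:limit}
a^{\mu-\rho}\cW_\mu(a)=\int_Uf_\mu(u)\,\psi(aua^{-1})^{-1}\,du .
\end{equation}
This is bounded on $A$. As all $y_i\to0$, it tends to $C(\mu)=\int_Uf_\mu(u)\,du$.

The matrix $C(\mu)$ is computed by the method of Gindikin and Karpelevich. Let $f^{(j)}(g)$ be the integral of $f_\mu(ug)$ over the product of the root subgroups for $\beta_1,\dots,\beta_j$. With $w=s_{i_1}\cdots s_{i_{j-1}}$, the function $f^{(j-1)}$ is left invariant under $wU^-w^{-1}$ and transforms under $A$ by $a^{-\mu-w\rho}$.

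Put $z=\langle\mu,\beta_j^\vee\rangle$. The Iwasawa decomposition of $\exp(\tan\theta\,e_{\beta_j})$ and Cauchy's beta integral give
\[
f^{(j)}(1)=f^{(j-1)}(1)\int_{-\pi/2}^{\pi/2}(\cos\theta)^{z-1}e^{\ii\,\theta B_{\beta_j}}\,d\theta
=f^{(j-1)}(1)\,\Gamma(z)\,p(z;B_{\beta_j}),
\]
where
\[
p(z;B)=2^{1-z}\pi\;\Gamma\Bigl(\frac{z+1+B}2\Bigr)^{-1}\Gamma\Bigl(\frac{z+1-B}2\Bigr)^{-1}.
\]
Thus
\begin{equation}
\label{E:P}
C(\mu)=\Gamma_\Phi(\mu)P(\mu),\qquad
P(\mu)=p\bigl(\langle\mu,\beta_1^\vee\rangle;B_{\beta_1}\bigr)\cdots p\bigl(\langle\mu,\beta_N^\vee\rangle;B_{\beta_N}\bigr).
\end{equation}
The matrix $P(\mu)$ is entire. It is invertible on the tube
\[
D_\tau=\bigl\{\mu:\re\langle\mu,\alpha^\vee\rangle>\|B_\alpha\|-1\text{ for all }\alpha\in\Phi^+\bigr\},
\]
where $\|\cdot\|$ is the operator norm.

\section{Connections to Whittaker Functions}
\label{S:whit}

\begin{lemma}
\label{L:unique}
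Let $\mu$ be real, with $\langle\mu,\alpha_i^\vee\rangle\ge2\|B_i\|+1$ for all $i$. Let $Z\colon A\to\End V$ be a smooth solution of $\cH Z=(\mu,\mu)Z$. Suppose that $a^\mu Z(a)$ is bounded and tends to $0$ as all $y_i\to0$. Then $Z=0$.
\end{lemma}

\noindent The proof is in Appendix~\ref{A}.

\begin{theorem}
\label{T:main}
Let $\tau$ be any $K$-type of any finite cover of $G$. Suppose that $\re\langle\mu,\alpha^\vee\rangle>\|B_\alpha\|-\frac12$ for all $\alpha\in\Phi^+$. Then the integral~\eqref{E:Z} converges absolutely, and
\begin{equation}
\label{E:main}
\cW_\mu(a)=P(\mu)\,a^\rho Z_\mu(a)\qquad(a\in A).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1: large $\mu$.} Let $\mu$ be large and real. By Theorem~\ref{T:toda} and \eqref{E:casimir}--\eqref{E:P}, the difference $a^{-\rho}\cW_\mu-P(\mu)Z_\mu$ satisfies the hypotheses of Lemma~\ref{L:unique}. So it vanishes.

The integral~\eqref{E:Z} is holomorphic in $\mu$ on any open tube where it converges absolutely. Hence~\eqref{E:main} holds on any such convex tube that contains the large $\mu$. It remains to prove convergence, and for this we may take $\mu$ real.

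\textbf{Step 2: positive matrix coefficients.} Let $\xi$ be a linear functional on $\End V$ with $\xi(T_\bi(t))\ge0$ for all $t$. We claim that
\begin{equation}
\label{E:landau}
\int\xi(T_\bi(t))\,e^{-\Xi}\,dm_\mu(t)<\infty\qquad\text{for all real }\mu\in D_\tau .
\end{equation}
Replace $\mu$ by $\mu+\zeta\rho$, which multiplies the integrand by $d(k)^{\zeta\rho}$. The integral converges for all large $\zeta$. The part where $d(k)^\rho\ge1$ is therefore entire in $\zeta$. The other part is the Laplace transform of a positive measure on a half-line.

By Landau's theorem~\cite[Chapter II, \S5]{Widder}, such a transform is singular at its abscissa of convergence, if that abscissa is finite. By Step 1, it continues holomorphically to a half-plane containing $\zeta=0$, because $P^{-1}\cW$ is holomorphic on $D_\tau$. So the abscissa is negative, which proves~\eqref{E:landau}.

\textbf{Step 3: convergence.} The relations~\eqref{E:berman} have real coefficients. Hence the complex conjugate matrices $\overline{B_i}$, taken in an orthonormal basis, also define a $K$-type. Let $\tau^\sharp$ be the tensor product of $\tau$ with this $K$-type.

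The transfer matrix of $\tau^\sharp$ is $T\otimes\overline T$, and $\|B^\sharp_\alpha\|\le2\|B_\alpha\|$. The nonnegative number $\tr(TT^*)$ is a linear functional of $T\otimes\overline T$. Our hypothesis gives $2\mu\in D_{\tau^\sharp}$, and $0$ lies in the tube of the trivial $K$-type. By the Cauchy--Schwarz inequality and~\eqref{E:landau},
\[
\Bigl(\int\|T\|\,e^{-\Xi}\,dm_\mu\Bigr)^2\le\int\tr(TT^*)\,e^{-\Xi}\,dm_{2\mu}\cdot\int e^{-\Xi}\,dm_0<\infty .\qedhere
\]
\end{proof}

For the metaplectic $K$-types the factor $P(\mu)$ is a scalar, and the formula holds on a larger tube.

\begin{theorem}
\label{T:ising}
Let $\mathfrak g$ be simple, let $\widetilde G$ be the double cover of $G$, and let $\tau=V_\eta$. Let $D$ be the set of $\mu$ with $\re\langle\mu,\alpha^\vee\rangle>-\frac12$ for the metaplectic positive roots and $\re\langle\mu,\alpha^\vee\rangle>-1$ for the other positive roots. This set contains the unitary axis.

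For all $\mu\in D$ and all boundary conditions $(\sfs,\sfs')$,
\[
\cW_\mu(a)_{\sfs,\sfs'}=P(\mu)\,a^{\rho-w_0\mu}\int_{\R_{>0}^N}Z^{\mathrm{Ising}}(t;\sfs,\sfs')\,e^{-\Xi}\,dm_\mu(t).
\]
The integral converges absolutely, and
\[
P(\mu)=\prod_{\substack{\alpha\in\Phi^+\\ \text{\rm metaplectic}}}\frac{\sqrt{2\pi}}{\Gamma\bigl(\langle\mu,\alpha^\vee\rangle+\frac12\bigr)}
\prod_{\substack{\alpha\in\Phi^+\\ \text{\rm not metaplectic}}}\frac{2^{1-\langle\mu,\alpha^\vee\rangle}\pi}{\Gamma\bigl(\frac{\langle\mu,\alpha^\vee\rangle+1}2\bigr)^2}.
\]
In particular, if $\mu\in D$ is real, then every entry of $\cW_\mu(a)$ is strictly positive for every $a\in A$.
\end{theorem}

\begin{proof}
We have $B_\alpha^2=\frac14$ for metaplectic $\alpha$, and $B_\alpha=0$ otherwise. So $D=D_\tau$. Since $p(z;B)$ is even in $B$, each factor of~\eqref{E:P} is a scalar. The duplication formula gives $p(z;\frac12)=\sqrt{2\pi}/\Gamma(z+\frac12)$.

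Every entry of $T_\bi(t)$ is positive. Hence~\eqref{E:landau} gives absolute convergence on all of $D$, and Step 1 of the previous proof gives the identity there. For real $\mu\in D$, both $P(\mu)$ and the integrand are positive.
\end{proof}

\begin{remark}
The element $\exp\pi(e_i-f_i)$ centralizes $A$, and it acts on a spin module by $\ii\,\gamma_i$ for $i\in I_{\mathrm m}$. An irreducible spin module $V$ is therefore irreducible under the centralizer of $A$ in $\widetilde K$. The Whittaker functionals on the principal series induced from it are indexed by $V^*$.

Thus, after projecting $V_\eta$ to $V$, the boundary condition $\sfs$ selects the Whittaker functional and $\sfs'$ selects the vector. In the $p$-adic models of~\cite{BBB,Gray}, the role of $\sfs$ is played by the charges on the left boundary.
\end{remark}

The formula extends to some $K$-types of non-split groups. Let $G_1$ be any connected real semisimple group with finite center, with Cartan involution $\vartheta$ and Iwasawa decomposition $U_1AK_1$. Let $\rho_1$ be half the sum of the positive restricted roots, counted with multiplicity. Let $\mathfrak m$ be the centralizer of $\mathfrak a$ in the Lie algebra of $K_1$, and let $\psi$ be a nondegenerate unitary character of $U_1$.

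In each simple restricted root space, choose $e_i$ orthogonal to the kernel of $d\psi$. Normalize it so that $e_i$, $f_i=-\vartheta e_i$, and $\alpha_i^\vee$ form an $\mathfrak{sl}_2$-triple. After choosing signs and conjugating $\psi$ by $A$, we may assume $d\psi(e_i)=\ii$.

We have $[e_i,f_j]=0$ for $i\ne j$, and the Serre relations follow from $\mathfrak{sl}_2$-theory. So these elements generate a split semisimple algebra $\mathfrak g$ with Cartan subalgebra $\mathfrak a$. Given a finite-dimensional unitary representation $\tau$ of $K_1$, define $Z_\mu$ and $\Gamma_\Phi$ using $\mathfrak g$. Define $\cW_\mu$ and $C(\mu)$ using $G_1$ and $\rho_1$.

\begin{theorem}
\label{T:nonsplit}
Suppose the Casimir element of $\mathfrak m$ acts on $\tau$ by a scalar. Then for large $\mu$,
\[
\cW_\mu(a)=\Gamma_\Phi(\mu)^{-1}C(\mu)\,a^{\rho_1}Z_\mu(a).
\]
\end{theorem}

\begin{proof}
Use the Killing form of $G_1$. Write the Casimir element of $G_1$ with orthogonal bases of the restricted root spaces that contain the $e_i$. The basis vectors other than the $e_i$ are killed by $d\psi$, so they do not contribute at points of $A$.

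The only new term is the Casimir element of $\mathfrak m$. It adds the same scalar to the radial operator and to the eigenvalue. Hence~\eqref{E:casimir} and~\eqref{E:limit} hold with $\rho_1$ in place of $\rho$. Step 1 of the proof of Theorem~\ref{T:main} now applies.
\end{proof}

The hypothesis holds for every small $K$-type in the sense of Wallach. These are classified in~\cite{OS}. They include spin representations for the double covers of $\mathrm{Spin}(p,q)$, and the two-dimensional $K$-types of the double covers of the quaternionic exceptional groups.

\section{Functional Equations for the Partition Function}
\label{S:fe}

The Toda equation came from moving a bond to the right end of the word. The functional equations come from moving a bond to the left end.

\begin{theorem}
\label{T:functional}
Let $\tau$ be a spin module, let $i\in I$, and put $z=\langle\mu,\alpha_i^\vee\rangle$. If $\mu$ and $s_i\mu$ lie in $D$, then
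\begin{equation}
\label{E:fe}
Z_{s_i\mu}=2^{-z}\,\Gamma\Bigl(\frac{1-z-B_i}2\Bigr)\,\Gamma\Bigl(\frac{1+z-B_i}2\Bigr)^{-1}Z_\mu .
\end{equation}
Consequently, as meromorphic functions of $\mu$,
\[
\cW_{s_i\mu}=
\begin{cases}
\pi^{-1/2}\,\Gamma\bigl(\tfrac12+z\bigr)\bigl(\cos\tfrac{\pi z}2+\gamma_i\sin\tfrac{\pi z}2\bigr)\,\cW_\mu&\text{if $i\in I_{\mathrm m}$,}\\[1ex]
2^z\,\Gamma\bigl(\tfrac{1+z}2\bigr)\,\Gamma\bigl(\tfrac{1-z}2\bigr)^{-1}\,\cW_\mu&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Theorem~\ref{T:ising} gives absolute convergence and~\eqref{E:main} on $D$ for every spin module, since each irreducible one is a summand of some $V_\eta$.

By Theorem~\ref{T:YBE}, we may use a word that begins with $i$. By Lemma~\ref{L:bruhat}\textbf{(d)}, we have $\Xi=Y\coth t_1+\Xi'$, where $Y=y_{i^*}(d')^{-\alpha_i}$ and $\Xi'$ do not depend on $t_1$.

Integrate over $t_1$ first. The substitution $x=\coth t_1$ and \cite[13.16.5]{DLMF} give
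\[
\int_0^\infty e^{t_1B_i-Y\coth t_1}\frac{dt_1}{(\sinh t_1)^{z+1}}
=2^{z/2}\,\Gamma\Bigl(\frac{1+z-B_i}2\Bigr)\,Y^{-z/2}\,\frac{\mathrm W_{B_i/2,\,z/2}(2Y)}{\sqrt{2Y}} .
\]
Here $\mathrm W$ is the classical Whittaker function, which is even in $z$.

The remaining dependence on $\mu$ is through $a^{-w_0\mu}(d')^{s_i\mu}$. With $\mu^0=\frac12(\mu+s_i\mu)$, we have
\[
a^{-w_0\mu}(d')^{s_i\mu}\,Y^{-z/2}=a^{-w_0\mu^0}(d')^{\mu^0},
\]
which is unchanged when $\mu$ is replaced by $s_i\mu$. This proves~\eqref{E:fe}.

The reflection $s_i$ permutes the positive roots other than $\alpha_i$, so $P(s_i\mu)/P(\mu)=p(-z;B_i)/p(z;B_i)$. Together with~\eqref{E:fe}, this gives
\[
\cW_{s_i\mu}=2^z\,\Gamma\Bigl(\frac{1+z+B_i}2\Bigr)\,\Gamma\Bigl(\frac{1-z+B_i}2\Bigr)^{-1}\cW_\mu
\]
near the unitary axis, and hence everywhere. For $B_i=0$ this is the stated formula. For $B_i=\gamma_i/2$, apply the duplication and reflection formulas on each eigenspace of $\gamma_i$.
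\end{proof}

For $0<z<\frac12$, the matrix $\cos\frac{\pi z}2+\gamma_i\sin\frac{\pi z}2$ is proportional to the single bond $e^{t\gamma_i/2}$ with $\sinh t=\tan\pi z$. This is the trigonometric parametrization of the critical Ising model~\cite[Chapter 7]{Baxter}. So the real scattering matrix is the critical Ising $R$-matrix. This is the archimedean counterpart of the theorem of~\cite{BBB}, which identifies the Kazhdan--Patterson scattering matrix in type A with an $R$-matrix.

\section{Further Questions}
\label{S:further}

Theorem~\ref{T:nonsplit} requires the Casimir element of $\mathfrak m$ to act by a scalar. Otherwise the Toda equation has an additional term that need not commute with the $B_i$. For quasi-split groups one may hope to account for this term by integrating over a larger totally positive set.

For large $K$-types the tube in Theorem~\ref{T:main} does not reach the unitary axis, and already in rank one the integral diverges there. An explicit regularization at $t_j=\infty$ might give bounds for tempered Whittaker functions that are uniform in the $K$-type.

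The exponent $\Xi$ is linear in the $y_i$, so Mellin transforms in $a$ can be taken inside~\eqref{E:Z}. This suggests an approach to archimedean Rankin--Selberg integrals on covering groups.

Finally, the double cover leads to a six-vertex model at the odd primes and to the Ising model at the real place. We do not know a single model that specializes to both.

\appendix
\section{Proofs from \S\ref{S:toda} and \S\ref{S:whit}}
\label{A}

\begin{proof}[Proof of Lemma~\ref{L:gamma}]
Write $\mathbf d=d(g(\sigma))$. By (P2), there is a unique $\sigma'\in\R_{>0}^N$ with
\[
g(\sigma)\in U\,\mathbf d\,\bar w_0\,\omega(g(\sigma')).
\]
Apply $\omega$ and use $\omega(\bar w_0)=\bar w_0^{-1}$. This gives
\[
g(\sigma')\in U\,w_0(\mathbf d)\,\bar w_0\,\omega(g(\sigma)).
\]
Thus $\sigma\mapsto\sigma'$ is an involution, and $d(g(\sigma'))=w_0(\mathbf d)$. By Lemma~\ref{L:bruhat}\textbf{(a)},
\begin{equation}
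\label{E:twist}
\chi(g(\sigma))=\sum_j\sigma'_j,\qquad \mathbf d^\mu=\prod_j(\sigma_j')^{\langle-w_0\mu,\beta_j^\vee\rangle}.
\end{equation}

Let $dg$ be the Haar measure on $U^-$ obtained from $du$ by $\omega$. Put $g=g(\sigma)$ and $u=u(g)$. Lemma~\ref{L:bruhat}\textbf{(c)}, applied to $\sigma$ and to $\sigma'$, shows that $\sigma$ is a smooth coordinate for $u$, that $\sigma'$ is a smooth coordinate for $g$, and that
\[
du=\mathbf d^{\rho}\,d^\times\sigma,\qquad dg=\mathbf d^{-\rho}\,d^\times\sigma'.
\]
The sets $U^-$ and $\bar w_0U$ are two charts on the flag variety. Both compute the same invariant integral of functions that transform on the left by the modular character $a^{2\rho}$. Hence $du=\mathbf d^{2\rho}\,dg$, and so $d^\times\sigma=d^\times\sigma'$.

For $M=0$, formula~\eqref{E:twist} now turns the integral into a product of gamma integrals. When $c=1$ its value is $\Gamma_\Phi(\mu)$, because $-w_0$ permutes $\Phi^+$.

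For general $M$, which we may take to be an integer, note that $\sum_j\sigma_j=\chi(g(\sigma'))$. This is a Laurent polynomial in $\sigma'$ by~\eqref{E:ratio} and Lemma~\ref{L:bruhat}\textbf{(a)}. So the integral is a finite sum of products of gamma integrals, all of which converge absolutely for large $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:unique}]
Regard $\phi=a^\mu Z$ as a function of $H=\log a$, and put $L=\Delta-2\partial_\mu$. Then $L\phi=\phi\sum_ic_i(y_i^2-y_iB_i)$. The bounded function $F=\tr(\phi\phi^*)$ therefore satisfies
\[
LF\ge2F\sum_ic_i\bigl(y_i^2-\|B_i\|y_i\bigr).
\]

Put $q=\sum_iy_i$ and $f=e^{-q}F$. Since $(\alpha_i,\alpha_j)\le0$ for $i\ne j$, we have $|\nabla q|^2\le\sum_ic_iy_i^2$. Also $Lq=\sum_ic_i(1-\langle\mu,\alpha_i^\vee\rangle)y_i$. The hypothesis on $\mu$ now gives
\begin{equation}
\label{E:max}
Lf+2(\nabla q,\nabla f)\ge f\sum_ic_iy_i^2 .
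\end{equation}

Suppose that $S=\sup f>0$. For $\epsilon>0$, let $H_\epsilon$ be a point where $f(H)-\epsilon(1+|H|^2)^{1/2}$ is maximal. Then $f(H_\epsilon)\to S$ as $\epsilon\to0$. At $H_\epsilon$ we have $|\nabla f|\le\epsilon$ and $\Delta f\le\epsilon\dim\mathfrak a$.

Since $F$ is bounded and $S>0$, the values $q(H_\epsilon)$ stay bounded, and hence so does $\nabla q(H_\epsilon)$. So~\eqref{E:max} forces all $y_i(H_\epsilon)\to0$. By hypothesis this gives $f(H_\epsilon)\to0$, a contradiction. Therefore $f=0$.
\end{proof}

\end{document}
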